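\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{observation}{Observation}
\newcommand{\Rmax}{R_{\max}}
\newcommand{\Rl}{\underline{R}}
\newcommand{\Ru}{\overline{R}}
\newcommand{\rl}{\underline{\rho}}
\newcommand{\ru}{\overline{\rho}}
\newcommand{\El}{\underline{E}_r}
\newcommand{\Eu}{\overline{E}_{sp}}

\title{\bf On the Joint Source-Channel Coding Error Exponent:
Elementary Proofs of the Dual Bounds and of the Comparison with Separate Coding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the theorem of Zhong, Alajaji and Campbell that expresses
Csisz\'ar's bounds on the joint source-channel coding error exponent $E_J$
through the concave hull of Gallager's channel function. We prove it in full
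by comparing two difference quotients, without a duality or minimax theorem.
One argument covers both bounds and also locates the rates that attain them.
We then derive their inequality $E_J\le 2E_T$, where $E_T$ is the tandem coding
exponent, from Markov's inequality in place of Csisz\'ar's converse. Finally,
we give short proofs of their conditions for the bounds to coincide and for
$E_J=2E_T$. These two conditions rest on a straight-line property of the
random-coding exponent, and we show by an example that this property has to be
assumed.
\end{abstract}

\section{Introduction}

A discrete memoryless source can be sent reliably over a discrete memoryless
channel of sufficient capacity by compressing it first and then applying a
channel code \cite{shannon}. Such a \emph{tandem} system need not have the
fastest decay of error probability, and the advantage of \emph{joint
source-channel coding} (JSCC) is measured by comparing the respective error
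exponents, $E_T$ and $E_J$.

Gallager \cite[Problem~5.16]{Gallager} bounded $E_J$ from below by a maximum
over a parameter $\rho$. Csisz\'ar \cite{Csiszar1} bounded it on both sides by
minima over a rate $R$. Zhong, Alajaji and Campbell \cite{Zhong} connected the
two forms. Their Theorem~1, which we take as their main theorem, states that
each of Csisz\'ar's bounds is a maximum of Gallager's type, with the channel
function replaced by its concave hull. They went on to ask when the bounds
coincide (their Theorem~2) and to prove that $E_J\le 2E_T$ (their Theorem~5).
They later considered systems with Markovian memory \cite{Zhong07}. Tauste Campo
\emph{et al.}\ \cite{Tauste} used the concave hull formula to show that two
classes of source messages suffice to achieve Csisz\'ar's lower bound, and
Moeini and Guill\'en i F\`abregas \cite{Moeini} obtained an expurgated analogue.

The proof of the main theorem in \cite{Zhong}, on which \cite{Tauste} also
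relies, computes the conjugates of the source and channel exponents by
biconjugation and then invokes Fenchel's duality theorem. A minimax theorem
could serve instead. In either case a general result supplies the saddle point.
Our first objective is to show that no such result is needed. The source
function is differentiable, so we can write the saddle point down: the optimal
rate is the slope of the source function at the optimal $\rho$. One displayed
inequality verifies this. That inequality is the familiar first-order condition
for minimizing the sum of a convex and a differentiable function (see, e.g.,
\cite[Ch.~II, \S2]{Ekeland}); we claim only its use here. It treats both bounds
together, needs no separate discussion of the rate at which the sphere-packing
exponent becomes infinite, and yields the optimal rates of
\cite[Lemma~5]{Zhong} as well.

We next turn to $E_J\le 2E_T$. In \cite{Zhong} this is obtained by evaluating
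Csisz\'ar's converse \cite[Lemma~2]{Csiszar1} where the source and channel
exponents cross. That converse extracts channel codes from a joint code by
restricting it to type classes. We keep the idea of restriction, but select the
source words by the usual expurgation rule. If the joint code has error
probability $\epsilon$, the words with conditional error probability at most
$\sqrt\epsilon$ form both a good source code and a good channel code. Neither
Csisz\'ar's converse nor a crossing point is required.

The main theorem and the inequality $E_J\le 2E_T$ are proved with no added
hypothesis. Two secondary statements of \cite{Zhong}, its Theorem~2 and the
equality clause of its Theorem~5, depend on the assertion
\cite[Eq.~(16)]{Zhong} that the random-coding exponent is linear below the
critical rate. We prove both for every channel with this property, and we
exhibit a channel for which the property and both statements fail.

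Section~\ref{prelim} fixes the notation. Section~\ref{bounds} contains the proof
of the main theorem and the tightness conditions, and Section~\ref{comparison}
contains the comparison with tandem coding. Section~\ref{concl} concludes, and
the example is in Appendix~\ref{app}.

\section{Definitions and System Description}\label{prelim}

\subsection{System}

The source is memoryless, with a positive, nonuniform distribution $Q$ on a
finite set $\mathcal S$. The channel $W:\mathcal X\to\mathcal Y$ is memoryless,
with finite alphabets and capacity $C$. Logarithms are binary. For a
transmission rate $t>0$, a joint code consists of maps
$f_n:\mathcal S^{tn}\to\mathcal X^n$ and
$\varphi_n:\mathcal Y^n\to\mathcal S^{tn}$, where the rounding of $tn$ is
immaterial. If $\epsilon_n$ denotes its block error probability, then $E_J$ is
the supremum of $\liminf_n-\frac1n\log\epsilon_n$ over all sequences of such
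codes. We put $\Rmax\triangleq t\log|\mathcal S|$ and usually omit the arguments
$Q,W,t$.

\subsection{The Source Function and Tilted Distributions}

Gallager's source function and the source exponent, both normalized per channel
use, are
\[
\Lambda(\rho)\triangleq t(1+\rho)\log\sum_{s}Q(s)^{\frac1{1+\rho}},
\qquad
e_t(R)\triangleq\sup_{\rho\ge0}\,[\rho R-\Lambda(\rho)].
\]
In \cite{Zhong} they are written $tE_s(\rho,Q)$ and $te(R/t,Q)$. Let
$Q^{(\rho)}$ be the distribution proportional to $Q^{1/(1+\rho)}$.
Differentiation gives
\[
\Lambda'(\rho)=tH(Q^{(\rho)}),\qquad
\Lambda''(\rho)=\frac{t\ln2}{(1+\rho)^3}\,
\mathrm{Var}_{Q^{(\rho)}}(\log Q)>0 .
\]
Thus $\Lambda'$ increases strictly from $tH(Q)$ toward $\Rmax$, and $e_t(R)=0$
for $R\le tH(Q)$. Since $\rho R-\Lambda(\rho)$ is concave in $\rho$ with
derivative $R-\Lambda'(\rho)$, for $\rho\ge0$ and $R\ge tH(Q)$ we have
\begin{equation}\label{src}
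e_t(R)\ge\rho R-\Lambda(\rho),
\quad\text{with equality if and only if } R=\Lambda'(\rho).
\end{equation}
Substituting the definition of $Q^{(\rho)}$ in the case of equality gives
\begin{equation}\label{div}
e_t(\Lambda'(\rho))=tD(Q^{(\rho)}\|Q).
\end{equation}

\subsection{The Channel Function and Its Concave Hull}

Gallager's channel function is
$E_0(\rho)\triangleq\max_P\tilde E_0(\rho,P)$, where $P$ ranges over input
distributions and
\[
\tilde E_0(\rho,P)\triangleq
-\log\sum_y\Bigl(\sum_xP(x)W(y|x)^{\frac1{1+\rho}}\Bigr)^{1+\rho},
\qquad\rho\ge0 .
\]
We recall from \cite[Sec.~5.6]{Gallager} that $\tilde E_0(\cdot,P)$ is concave,
and that $E_0$ is continuous and nondecreasing with $0\le E_0(\rho)\le\rho C$.
For $I=[0,1]$ or $I=[0,\infty)$, define
\[
E_I(R)\triangleq\sup_{\rho\in I}\,[E_0(\rho)-\rho R],\qquad
T_I(\rho)\triangleq\inf_{R\in\mathbb R}\,[\rho R+E_I(R)] .
\]
For $I=[0,1]$ we write $E_r,T_r$, and for $I=[0,\infty)$ we write
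$E_{sp},T_{sp}$. Here $E_r$ and $E_{sp}$ are the random-coding and
sphere-packing exponents. The latter is finite above
$R_\infty\triangleq\lim_{\rho\to\infty}E_0(\rho)/\rho$ and infinite below it.

By definition, $T_I$ is the infimum of all straight lines lying above $E_0$ on
$I$. Hence it is finite, concave and upper semicontinuous on $I$, and
\begin{equation}\label{ch}
E_0(\rho)\le T_I(\rho)\le\rho R+E_I(R),\qquad\rho\in I,\ R\in\mathbb R .
\end{equation}
It is the concave hull of $E_0$ on $I$. Indeed, at an interior point any concave
majorant of $E_0$ has a supporting line, which is among the lines just
mentioned. At the endpoints, the line $\rho C$ and (for $I=[0,1]$) the constant
$E_0(1)$ touch $E_0$.

\section{Bounds on the JSCC Error Exponent}\label{bounds}

\subsection{The Dual Form of Csisz\'ar's Bounds}

The bounds of \cite{Csiszar1} are
\begin{equation}\label{cs}
\El\le E_J\le\Eu,
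\end{equation}
where $\El$ and $\Eu$ are the infima of $e_t+E_r$ and $e_t+E_{sp}$,
respectively, over $[tH(Q),\Rmax]$. The main theorem evaluates these infima. Its
proof does not use (\ref{cs}).

\begin{theorem}\label{main}
Let $I=[0,1]$, or let $I=[0,\infty)$ and $\Rmax>R_\infty$. Then
\begin{equation}\label{dual}
\min_{tH(Q)\le R\le\Rmax}[e_t(R)+E_I(R)]
=\max_{\rho\in I}\,[T_I(\rho)-\Lambda(\rho)] .
\end{equation}
The minimizer $R^*$ and the maximizer $\rho^*$ exist, are unique, and satisfy
$R^*=tH(Q^{(\rho^*)})$. If a single $P$ maximizes $\tilde E_0(\rho,P)$ for all
$\rho$, then $T_I=E_0$ on $I$.
\end{theorem}

\begin{remark}
This contains \cite[Theorem~1]{Zhong} and the formulas for the optimal rates in
\cite[Lemma~5]{Zhong}. The assumption $tH(Q)<C$ made there is not needed.
\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
The function $T_I-\Lambda$ is upper semicontinuous. If $I=[0,\infty)$, it tends
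to $-\infty$, by (\ref{ch}) with any $R\in(R_\infty,\Rmax)$. So it has a
maximizer $\rho^*\in I$. Put $R^*=\Lambda'(\rho^*)\in[tH(Q),\Rmax)$.

For $\rho\in I$ and $0<\lambda\le1$, let
$\rho_\lambda=\rho^*+\lambda(\rho-\rho^*)$. The concavity of $T_I$ and then the
choice of $\rho^*$ give
\[
T_I(\rho)-T_I(\rho^*)
\le\frac{T_I(\rho_\lambda)-T_I(\rho^*)}{\lambda}
\le\frac{\Lambda(\rho_\lambda)-\Lambda(\rho^*)}{\lambda}
\;\xrightarrow[\lambda\downarrow0]{}\;(\rho-\rho^*)R^* .
\]
Since $E_0\le T_I$, it follows that $E_I(R^*)\le T_I(\rho^*)-\rho^*R^*$. Now for
every $R\in[tH(Q),\Rmax]$, (\ref{ch}) and (\ref{src}) give
\begin{equation}\label{two}
E_I(R)\ge T_I(\rho^*)-\rho^*R,\qquad e_t(R)\ge\rho^*R-\Lambda(\rho^*).
\end{equation}
Both are equalities at $R^*$, and the second is strict elsewhere. Adding them
proves (\ref{dual}) and the uniqueness of $R^*$, hence also that of $\rho^*$.
Finally, if $E_0=\tilde E_0(\cdot,P)$, then $E_0$ is concave and equals its
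hull.
\end{proof}

\subsection{When Do the Two Bounds Coincide?}

Denote the pair $(R^*,\rho^*)$ by $(\Rl,\rl)$ for $I=[0,1]$ and by $(\Ru,\ru)$
for $I=[0,\infty)$. Let $R_1\triangleq\Lambda'(1)=tH(Q^{(1)})$, and let
$R_{cr}\triangleq\inf\{R:E_r(R)=E_{sp}(R)\}$ be the critical rate of the
channel. We have $R+E_r(R)=A(R)$ and $R+E_{sp}(R)=\max\{A(R),B(R)\}$, where
\[
A(R)\triangleq\max_{0\le\rho\le1}[E_0(\rho)+(1-\rho)R],\qquad
B(R)\triangleq\sup_{\rho\ge1}\,[E_0(\rho)+(1-\rho)R].
\]
Both are at least $E_0(1)$. Moreover, $A$ is continuous and nondecreasing, while
$B$ is lower semicontinuous and nonincreasing. Therefore $E_r(R)=E_{sp}(R)$
exactly when $R\ge R_{cr}$. The straight-line property used in \cite{Zhong} is
\begin{equation}\tag{L}\label{L}
E_r(R)=E_0(1)-R\qquad\text{for all }R\le R_{cr}.
\end{equation}
It holds whenever $T_{sp}(1)=E_0(1)$, and in particular whenever $E_0$ is
concave. Indeed, the slope $R$ of a supporting line of $T_{sp}$ at $\rho=1$ then
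satisfies $A(R)=B(R)=E_0(1)$.

\begin{theorem}\label{tight}
Let $\Rmax>R_\infty$.
\begin{itemize}
\item[(a)] $\El=\Eu$ if and only if $\Rl\ge R_{cr}$. In that case
$\Ru=\Rl\le R_1$, $\ru=\rl\le1$, and $E_J=T_{sp}(\ru)-\Lambda(\ru)$.
\item[(b)] Assume (\ref{L}). If $R_1\ge R_{cr}$, then $\Rl\ge R_{cr}$. If
$R_1<R_{cr}$, then $R_1=\Rl<\Ru\le R_{cr}$, $\rl=1<\ru$, and
$\El=E_0(1)-\Lambda(1)$.
\end{itemize}
\end{theorem}

\begin{remark}
The two cases in (b) are exhaustive, so under (\ref{L}) they give all the
equivalences of \cite[Theorem~2]{Zhong}, as well as $\rl=\min\{1,\ru\}$.
Part~(a) holds for every channel.
\end{remark}

\begin{proof}[Proof of Theorem \ref{tight}]
Let $h(R)=e_t(R)-R$ on $[tH(Q),\Rmax]$. This function is convex, and by
(\ref{src}) its minimum $-\Lambda(1)$ is attained only at $R_1$. The two bounds
are the minima of $h+A$ and $h+\max\{A,B\}$.

(a) These minima are equal if and only if the two functions agree at the unique
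minimizer $\Rl$ of the smaller one, that is, if and only if $\Rl\ge R_{cr}$.
Then $\Rl$ minimizes both, and the rest follows from Theorem~\ref{main} and
(\ref{cs}).

(b) By (\ref{L}), $A$ takes its least value $E_0(1)$ at all $R\le R_{cr}$. If
$R_1\ge R_{cr}$, then $h+A$ decreases strictly up to $R_{cr}$, so
$\Rl\ge R_{cr}$. Now let $R_1<R_{cr}$. Then $R_1$ minimizes both $h$ and $A$,
which determines $\Rl$, $\rl$ and $\El$. From $R_{cr}$ on, the function
$h+\max\{A,B\}=h+A$ increases strictly, so $\Ru\le R_{cr}$. If $\ru\le1$, then
$\Ru\le R_1<R_{cr}$, and equality in (\ref{two}), together with (\ref{ch}) and
(\ref{L}), gives
\[
E_{sp}(\Ru)=T_{sp}(\ru)-\ru\Ru
\le E_{sp}(R_{cr})+\ru\,(R_{cr}-\Ru)\le E_0(1)-\Ru=E_r(\Ru).
\]
This contradicts $\Ru<R_{cr}$. Hence $\ru>1$ and $\Ru>R_1$.
\end{proof}

\section{JSCC versus Tandem Coding}\label{comparison}

\subsection{The Tandem Exponent}

Let $E(R)$ be the reliability function of the channel \cite{CK}. It is the
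supremum of $\liminf_n-\frac1n\log\beta_n$ over sequences of channel codes with
$M_n$ messages, maximal error probability $\beta_n$, and
$\liminf_n\frac1n\log M_n\ge R$. The random-coding and sphere-packing theorems
state that $E_r(R)\le E(R)\le E_{sp}(R')$ for $0<R'<R$.

A tandem system is limited by the worse of its two codes, and its exponent
\cite{Csiszar1,Zhong} is
\begin{equation}\label{ET}
E_T=\sup_{R\ge0}\min\{\hat e(R),E(R)\},\qquad
\hat e(R)\triangleq
\begin{cases}e_t(R),&R<\Rmax,\\ \infty,&R\ge\Rmax.\end{cases}
\end{equation}
The value $\hat e(\Rmax)=\infty$ records that all source words can be indexed at
rate $\Rmax$. It agrees with \cite[Sec.~4.1]{Zhong}, where $E_T=E(\Rmax)$ if
$e_t(\Rmax)<E(\Rmax)$.

\subsection{How Much Can JSCC Gain?}

\begin{lemma}\label{markov}
For every joint code with error probability $\epsilon$, there is a nonempty set
$G$ of source words, of probability at least $1-\sqrt\epsilon$, whose codewords
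form a channel code with $|G|$ messages and maximal error probability at most
$\sqrt\epsilon$.
\end{lemma}

\begin{proof}
Let $\epsilon(s)$ be the conditional error probability given the source word
$s$, so that its mean is $\epsilon$. Take
$G=\{s:\epsilon(s)\le\sqrt\epsilon\}$, keep the same decoder, and apply Markov's
inequality.
\end{proof}

\begin{observation}
Indexing $G$ and sending the index with this channel code gives a tandem code of
the same blocklength, with error probability at most $2\sqrt\epsilon$ however
the indices are assigned to the codewords. This holds for sources and channels
with arbitrary memory. The square root accounts for the factor two below.
\end{observation}

\begin{theorem}\label{double}
For every $Q$, $W$ and $t$,
\[
E_J\le 2E_T .
\]
Equality holds if $\Rmax>R_\infty$, $\Rl\ge R_{cr}$ and
\begin{equation}\label{eq}
T_{sp}(\ru)=\Lambda(\ru)+2tD(Q^{(\ru)}\|Q).
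\end{equation}
Under (\ref{L}), the condition $\Rl\ge R_{cr}$ may be replaced by
$R_1\ge R_{cr}$.
\end{theorem}

\begin{proof}
Take joint codes with $\liminf_n-\frac1n\log\epsilon_n=\eta$. Let $G_n$ be the
sets of Lemma~\ref{markov}, and put $R=\liminf_n\frac1n\log|G_n|\le\Rmax$. Read
as channel codes, the $G_n$ show that $E(R)\ge\eta/2$. Read as source codes,
they show that $\hat e(R)\ge\eta/2$. Thus $E_T\ge\eta/2$, and so $E_J\le2E_T$.

The bound on $\hat e(R)$ is the classical source coding converse; we include its
usual proof. We may assume $R<\Rmax$. Take $\rho\ge0$ with $\Lambda'(\rho)>R$,
and let $P=Q^{(\rho)}$. By the law of large numbers, there are sets $U_n$ with
$P^{tn}(U_n)\to1$ on which, uniformly,
\[
P^{tn}(s)=2^{-n\Lambda'(\rho)+o(n)},\qquad
Q^{tn}(s)=P^{tn}(s)\,2^{-ntD(P\|Q)+o(n)} .
\]
Along a subsequence on which $\frac1n\log|G_n|\to R$, the first estimate gives
$P^{tn}(U_n\setminus G_n)\to1$. The second then gives
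$\sqrt{\epsilon_n}\ge Q^{tn}(U_n\setminus G_n)=2^{-ntD(P\|Q)+o(n)}$. Hence
$\eta/2\le tD(Q^{(\rho)}\|Q)$. Letting $\Lambda'(\rho)$ decrease to
$\max\{R,tH(Q)\}$ and using (\ref{div}), we obtain $\eta/2\le e_t(R)$.

Under the conditions for equality, Theorem~\ref{tight}(a), (\ref{eq}) and
(\ref{div}) give $E_J=e_t(\Ru)+E_{sp}(\Ru)=2e_t(\Ru)$. For $R\le\Ru$ we have
$\hat e(R)\le e_t(\Ru)=E_J/2$, and for $R>\Ru$ we have
$E(R)\le E_{sp}(\Ru)=E_J/2$. So $E_T\le E_J/2$ by (\ref{ET}). The last assertion
follows from Theorem~\ref{tight}(b).
\end{proof}

\section{Conclusions}\label{concl}

The dual form of Csisz\'ar's bounds comes from one geometric fact: a concave
function that touches a differentiable function from below lies under the
tangent at the point of contact. The slope of that tangent is the optimal rate.
The bound $E_J\le2E_T$ comes from expurgating a joint code at the square root of
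its error probability. For a general channel, tightness of Csisz\'ar's bounds is
decided by comparing $R_{cr}$ with $\Rl$; under (\ref{L}) it suffices to compare
$R_{cr}$ with $tH(Q^{(1)})$.

\appendix
\section{The Straight-Line Property Cannot Be Omitted}\label{app}

None of the preceding proofs depends on this appendix. We construct a system
with $tH(Q)<C$ and $\Rmax>R_\infty$ that satisfies $R_1\ge R_{cr}$ and
(\ref{eq}), but has $E_J<\Eu\le2E_T$. The channel is modeled on Gallager's
example of a nonconcave $E_0$ \cite[Fig.~5.6.5]{Gallager}, with the corner moved
to $\rho=1$ and with erasures added. We use two further published results.
\begin{itemize}
\item[(i)] $E_J\le e_t(R)+E(R)$ for $tH(Q)\le R\le\Rmax$
\cite[Lemma~2]{Csiszar1}.
\item[(ii)] Suppose the zero-error capacity is $0$, and let
\[
E_{ex}(0)=\max_P\Bigl[-\sum_{x,x'}P(x)P(x')\log\sum_y\sqrt{W(y|x)W(y|x')}\Bigr].
\]
Then, for $0<R<R'$, $E(R)$ lies on or below the chord from $(0,E_{ex}(0))$ to
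$(R',E_{sp}(R'))$ \cite{SGB}, \cite[Sec.~5.8]{Gallager}.
\end{itemize}

\noindent\emph{The channel.} Let $0<\delta<1$. The eight inputs are the cyclic
shifts of
\[
u=(\tfrac12,\tfrac12,0,0)\qquad\text{and}\qquad
v=(\tfrac89,\tfrac1{18},\tfrac1{18},0).
\]
With probability $1-\delta$ the output is an erasure. Otherwise it is drawn from
$\{1,2,3,4\}$ according to the input vector. For $w\in\{u,v\}$, the uniform
distribution on the shifts of $w$ has $\tilde E_0$ equal to the concave function
\[
g_w(\rho)=-\log\bigl(1-\delta+\delta z_w(\rho)\bigr),\qquad
z_w(\rho)=4^{-\rho}\Bigl(\sum_yw_y^{\frac1{1+\rho}}\Bigr)^{1+\rho}.
\]
Jensen's inequality over the four unerased outputs shows that
$E_0=\max\{g_u,g_v\}$. This is bounded, so $R_\infty=0$. Now
$\log z_u(\rho)=-\rho$, while $\log z_v$ is convex and agrees with $-\rho$ at
$0$ and $1$. Hence $E_0=g_v$ on $[0,1]$ and $E_0=g_u$ on $[1,\infty)$. Direct
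calculation gives
\[
b\triangleq g_u'(1)=\frac{\delta}{2-\delta},\qquad
a\triangleq g_v'(1)=\bigl(\tfrac73-\log3\bigr)b,\qquad
E_0(1)=\log(1+b).
\]
Since $\frac73-\log3=0.748\ldots$ and $\log e=1.442\ldots$, we have
$a<b<E_0(1)<2a$.

By concavity of $g_v$ and $g_u$, we have $A(R)=E_0(1)$ exactly for $R\le a$, and
$B(R)=E_0(1)$ exactly for $R\ge b$. Both functions are continuous for $R>0$, and
the convex function $A$ increases strictly beyond $a$. So they cross at
$R_{cr}\in(a,b)$, and their common value there is
$\min_R\max\{A,B\}=T_{sp}(1)>E_0(1)$. In particular, (\ref{L}) fails. Also
\[
0<E_0(1)-b<E_r(R_{cr})\le E_r(a)=E_0(1)-a<R_{cr}.
\]

\noindent\emph{The source.} For $Q=(q,1-q)$, the ratio
$D(Q^{(1)}\|Q)/H(Q^{(1)})$ is continuous in $q$, vanishes at $q=\frac12$, and
tends to $1$ as $q\downarrow0$. Choose $q$ so that it equals
$E_r(R_{cr})/R_{cr}$, and choose $t$ so that $R_1=R_{cr}$. Then
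$tH(Q)<R_{cr}<C$, and by (\ref{div})
\[
e_t(R_{cr})=E_r(R_{cr})=E_{sp}(R_{cr}).
\]
The rate $R_{cr}$ minimizes both $e_t(R)-R$ and $\max\{A,B\}$. Thus
$\Ru=R_{cr}$, $\ru=1$ and $\Eu=2e_t(R_{cr})$, which is (\ref{eq}). Taking
$R=R_{cr}$ in (\ref{ET}) gives $\Eu\le2E_T$.

\medskip
\noindent\emph{The strict inequality.} We have
$\sum_y\sqrt{W(y|x)W(y|x')}=1-\delta\,d(x,x')$, where $d(x,x')\in[0,1]$ does not
depend on $\delta$. Also
\[
E_0(1)=\max_P\Bigl[-\log\Bigl(1-\delta\sum_{x,x'}P(x)P(x')d(x,x')\Bigr)\Bigr].
\]
Expanding the logarithms gives $E_{ex}(0)=E_0(1)+O(\delta^2)$. On the other
hand, as $\delta\downarrow0$, $E_0/\delta$ converges pointwise to
$(1-\min\{z_u,z_v\})\log e$, whose right slope at $1$ exceeds its left slope. So
there are constants $\theta,c>0$ such that, for all small $\delta$,
\[
T_{sp}(1)\ge\tfrac12\bigl[E_0(1-\theta)+E_0(1+\theta)\bigr]
\ge E_0(1)+c\delta>E_{ex}(0).
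\]
Fix such a $\delta$. Since $T_{sp}(1)=R_{cr}+E_{sp}(R_{cr})$, the chord in (ii)
with $R'=R_{cr}$ has slope greater than $-1$. The function $e_t$ has slope $1$
at $R_{cr}=\Lambda'(1)$. Applying (i) and (ii) at a rate slightly below $R_{cr}$
therefore gives $E_J<e_t(R_{cr})+E_{sp}(R_{cr})=\Eu$. \hfill$\square$

\end{document}
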